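\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rem}{Remark}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Random walks in cones under the central limit theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nin Let $\tau_x$ be the time at which a random walk started at $x$ leaves a cone, and let $p$ be the degree of the positive harmonic function of the cone. We show that if $p<2$, the central limit theorem, with finite or infinite variance, implies $\PP\{\tau_x>n\}\sim V(x)n^{-p/2}\ell(n)$. Here $V$ is harmonic for the killed walk and $\ell$ is slowly varying. The conditioned walk converges to the Brownian meander. When the variance is finite we compute $\ell$ from the truncated covariance matrices, and obtain a necessary and sufficient condition for a pure power law. In every cone with $p\ge 2$ these conclusions fail for some walk with finite variance.
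\end{abstract}

\bigskip\nin {\it Short title:} Random walks in cones

\nin {\it AMS Subject Classifications:} 60G50, 60G40, 60F17.

\nin {\it Keywords:} exit time, cone, harmonic function, Brownian meander, truncated covariance, infinite variance, regular variation.

\section{Introduction}
Let $X,X_1,X_2,\ldots$ be i.i.d. random vectors in $\R^d$ with partial sums $S_n$, $S_0=0$. For an open cone $K$ and $x\in K$ put
$$\tau_x=\inf\{n\ge 1: x+S_n\notin K\}.$$
The case of a half-line is classical. If $X$ has mean zero and finite variance, then $\PP\{\tau_x>n\}$ is asymptotically a multiple of $n^{-1/2}$ (Spitzer (1960)), and the walk conditioned on $\{\tau_x>n\}$ converges to the Brownian meander (Bolthausen (1976)). Both facts extend to the whole domain of attraction of the normal law, with a slowly varying factor in the first (Rogozin (1971), Doney (1985)). Their proofs use ladder variables or other one-dimensional devices.

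If $d\ge2$, the exit time of Brownian motion has a tail of order $t^{-p/2}$, where $p$ is the degree of the positive harmonic function of $K$ (DeBlassie (1987), Ba\~nuelos and Smits (1997)). Varopoulos (1999) found the corresponding bounds for walks with bounded steps. For mean zero walks with identity covariance, Denisov and Wachtel (2015) proved that
\be
\PP\{\tau_x>n\}\sim V(x)\,n^{-p/2}, \label{DW}
\ee
where $V$ is harmonic for the killed walk. They assumed a moment of order $p$ if $p>2$, and a moment of some order above $2$ if $p\le 2$. Convergence to the meander in this setting is due to Duraj and Wachtel (2020); see Garbit (2011) for earlier work in the plane. The best result for $p\le2$ known to us is that of Denisov and Wachtel (2024). For a class of cones containing the convex ones, they obtain (\ref{DW}) under
\be
\E|X|^2\log(1+|X|)<\infty, \label{LOG}
\ee
a moment condition which is essentially optimal for a theorem of this form.

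This leaves the question of what replaces (\ref{DW}) when one assumes only what is needed on the half-line, namely a finite variance or merely attraction to the normal law. As far as we know, it has been open in this generality whether the tail of $\tau_x$ is regularly varying and whether the conditioned walk converges.

We shall show that the answer depends on whether $p<2$. If so, the one-dimensional theory extends to the whole domain of attraction. In contrast to the half-line, a slowly varying correction can be present even when the variance is finite, and in that case we determine it exactly. If $p\ge2$, a finite variance is not enough.

\section{Statement of results}
Let $d\ge2$, and let $K\ne\R^d$ be a non-empty open cone with vertex $0$. We assume throughout that for some unit vector $e$ and some $0<\kappa<1$,
\be
K+\bc\subset K,\quad\mbox{where }\bc=\{z:|z-e|\le\kappa\}. \label{K}
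\ee
This says that $K$ is the region above a Lipschitz graph. It holds for all convex cones and for many others, such as the three-quarter plane, and it is preserved by invertible linear maps. Put $\Gamma=\bigcup_{t>0}t\bc$.

Let $\lambda$ be the first Dirichlet eigenvalue of the spherical Laplacian on $D=K\cap\mathbb S^{d-1}$, and define the {\it exponent} $p>0$ of $K$ by $\lambda=p(p+d-2)$. Extending the positive eigenfunction homogeneously with degree $p$, and by zero outside $K$, we get a continuous function $u$ which is positive and harmonic in $K$. With $\gamma$ the standard Gaussian measure, we normalize $u$ by $\int u^2d\gamma=1$ and set $\nu(dy)=u(y)\gamma(dy)$.

The {\it Brownian meander} of $K$ (cf. Garbit (2009)) is the continuous process on $[0,1]$ which starts at $0$ and has the following law on each interval $[t,1]$, $t>0$. Take $Y$ with law $\nu/\nu(K)$, start a Brownian motion at time $t$ from $\sqrt t\,Y$, and condition on the event that it stays in $K$ up to time $1$.

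\begin{theo}\label{th1}
Suppose that $S_n/a_n$ converges in distribution to $\gamma$ for some $a_n>0$. If $p\ge 2$, assume also that $\E|X|^s<\infty$ for some $s>p$; if $p<2$, assume nothing more. Then there are a slowly varying sequence $\ell(n)$ and a function $V:K\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] For every $x\in K$,
\be
\lim_{n\to\infty}\frac{\PP\{\tau_x>n\}}{n^{-p/2}\ell(n)}=V(x). \label{TAIL}
\ee
\item[(ii)] $V(x)=\E[V(x+X);\,x+X\in K]$ for $x\in K$, and uniformly on bounded subsets of $K$,
$$n^{-p/2}\ell(n)V(a_ny)\to\nu(K)u(y).$$
\item[(iii)] If $V(x)>0$, then conditionally on $\{\tau_x>n\}$ the processes $(x+S_{[nt]})/a_n$, $0\le t\le1$, converge weakly in the Skorokhod space to the Brownian meander of $K$.
\end{enumerate}
\end{theo}

\begin{rem}\label{pos}
We have $\tau_{x+z}\ge\tau_x$ for $z\in\Gamma$. So by (i) and (ii), $V>0$ on $re+\Gamma$ if $r$ is large. By (ii) and (iii), $V(x)>0$ if and only if the walk from $x$ can reach this set before leaving $K$.
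\end{rem}

To identify $\ell$, write $p(\Sigma)$ for the exponent of the cone $\Sigma^{-1/2}K$, where $\Sigma$ is positive definite. This is the exponent which governs a Brownian motion with covariance $\Sigma$ in $K$. Set
$$\Sigma_n=\E XX^TI\{|X|\le\sqrt n\},\qquad p_n=p(\Sigma_n),$$
with $p_n=p$ for the finitely many $n$ for which $\Sigma_n$ may be singular. Our main result is the following.

\begin{theo}\label{th2}
Let $X$ have mean zero and identity covariance matrix, and let $p<2$. Then in Theorem \ref{th1} one can take
\be
n^{-p/2}\ell(n)=\exp\Big(-\sum_{k=1}^n\frac{p_k}{2k}\Big). \label{MAIN}
\ee
\end{theo}

\begin{rem}\label{norm}
We shall see that $p(\cdot)$ is locally Lipschitz. Since $\sum_n n^{-1}\E|X|^2I\{c\sqrt n<|X|\le C\sqrt n\}<\infty$ for $0<c<C$, using another norm in the definition of $\Sigma_n$ changes the sum in (\ref{MAIN}) by a convergent series. A linear change of variables therefore extends Theorem \ref{th2} to any non-singular covariance matrix $\Sigma$, with $p$ replaced by $p(\Sigma)$.
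\end{rem}

We can now say exactly when (\ref{DW}) holds.

\begin{cor}\label{cor1}
Under the assumptions of Theorem \ref{th2}, let $V(x)>0$. Then $n^{p/2}\PP\{\tau_x>n\}$ has a finite positive limit if and only if
$$\sum_{n=1}^\infty\frac{p_n-p}{n}\quad\mbox{converges.}$$
This is so under (\ref{LOG}). It is also so, with no extra moment, if the coordinates of $X$ are i.i.d.
\end{cor}

In the plane everything is explicit. If $\Sigma$ has correlation coefficient $\rho$, then $\Sigma^{-1/2}$ maps the quadrant to a wedge of opening $\arccos(-\rho)$, and a wedge of opening $\alpha$ has exponent $\pi/\alpha$. Hence we get

\begin{cor}\label{cor2}
Let $K=(0,\infty)^2$, and let $X$ have mean zero, finite variances and correlation coefficient $\rho\in(0,1)$. Let $\rho_k$ be the correlation coefficient of the matrix $\Sigma_k$, which is non-singular for $k\ge k_0$, say. Then there is a harmonic function $V\not\equiv0$ for the killed walk such that, whenever $V(x)>0$,
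$$\PP\{\tau_x>n\}\sim V(x)\exp\Big(-\sum_{k=k_0}^n\frac{\pi}{2k\arccos(-\rho_k)}\Big).$$
The same holds in the three-quarter plane $\{x_1>0\}\cup\{x_2>0\}$ for all $\rho\in(-1,1)$, with $\arccos(-\rho_k)$ replaced by $2\pi-\arccos(-\rho_k)$.
\end{cor}

\begin{rem}
In the quadrant, let the variances be $1$ and let the large values of $X$ lie on the diagonal or the antidiagonal, so that for large $R$,
$$\E XX^TI\{|X|>R\}=\frac{c}{\log R}\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix}.$$
Then $\rho_k=\rho+2c(\rho\mp1)/\log k+O((\log k)^{-2})$. With $p=\pi/\arccos(-\rho)$ we obtain
$$\PP\{\tau_x>n\}\sim {\rm const}\cdot V(x)\,n^{-p/2}(\log n)^{b},\qquad b=\frac{c\,p^2(\rho\mp1)}{\pi\sqrt{1-\rho^2}}.$$
Thus every real power of $\log n$ occurs among walks with the same covariance matrix.
\end{rem}

Our last result shows that $p<2$ is exactly the range in which second moments suffice.

\begin{theo}\label{th3}
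If $p\ge2$, there are a spherically symmetric $X$ with identity covariance matrix and a point $x\in K$ such that $\PP\{\tau_x>n\}$ is positive but not regularly varying with index $-p/2$, and the conditional laws of $(x+S_n)/\sqrt n$ given $\{\tau_x>n\}$ are not tight.
\end{theo}

The idea behind Theorem \ref{th2} comes from Einmahl (2007). To prove Strassen-type laws without second moments, he compares the walk at time $n$ with a Brownian motion whose variance is the second moment truncated at the current scale. The errors are summable because truncated higher moments are summable and truncated variances are monotone. His almost sure coupling does not see events of vanishing probability such as $\{\tau_x>n\}$. We therefore apply the idea to harmonic functions: between times $n$ and $4n$ we use the function which is harmonic in $K$ for the covariance $\Sigma_n$.

Estimating the drift of a harmonic function along the walk by Taylor's formula is the method of Varopoulos (1999) and Denisov and Wachtel (2015, 2024), who use the fixed function $u$. The proof of Theorem \ref{th1} is an iteration over geometric time scales. It is close in spirit to the treatment of square root boundaries by Greenwood and Perkins (1983), and to the asymptotic integration of Levinson (1948). We do not identify $\ell$ when the variance is infinite.

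\section{Proof of Theorem \ref{th1}}
The set $\Gamma$ is a convex cone, and (\ref{K}) gives
\be
K+\Gamma\subset K,\qquad K^c-\Gamma\subset K^c. \label{MON}
\ee
In particular, $K$ is connected, contains $e$ but not $0$, and has an exterior cone at each boundary point.

We use the following standard consequences of our assumptions. We have $\E X=0$, the sequence $a_n$ is regularly varying with index $1/2$, and $S_{[nt]}/a_n$ converges weakly to a standard Brownian motion $B_t$ (Skorokhod (1957)). Also, $\sup_n\E|S_n/a_n|^s<\infty$ for every $s<2$ (de Acosta and Gin\'e (1979)). By Rosenthal's inequality the same holds for $s\ge2$ if $\E|X|^s<\infty$.

So we can fix $q>\max(p,1)$, with $q<2$ if $p<2$, such that $|S_n/a_n|^q$ is uniformly integrable. For Borel functions $f$ on $K$ put
$$w(y)=(1+|y|)^q,\qquad\|f\|=\sup_K|f|/w,\qquad \nu(f)=\int_K f\,d\nu.$$
Note that $\nu(u)=1$. The letters $C,c$ denote positive constants which may change from line to line.

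We begin with Brownian motion. For $M\ge1$ and $y\in\overline K$ let
$$T_Mf(y)=\E\Big[f\Big(\frac{y+B_{M^2-1}}{M}\Big);\ y+B_t\in K\mbox{ for }0\le t\le M^2-1\Big].$$

\begin{lem}\label{BM}
We have $T_Mu=M^{-p}u$. There is $\eta\in(0,q-p]$ such that for $M\ge2$,
$$\|M^pT_Mf-\nu(f)u\|\le CM^{-\eta}\|f\|.$$
\end{lem}
{\bf Proof.} The first claim holds because $u$ is homogeneous and becomes a martingale when evaluated along stopped Brownian motion.

As a function of $\log M$, $T_M$ is the semigroup of the Ornstein--Uhlenbeck process killed on leaving $K$. On $L^2(K,\gamma)$ it is self-adjoint and compact, and it is positivity improving since $K$ is connected. So the positive eigenfunction $u$ is the simple ground state. Hence there is $\eta\in(0,q-p]$ such that $g=f-\nu(f)u$ satisfies
$$\|T_Mg\|_{L^2(\gamma)}\le M^{-p-\eta}\|g\|_{L^2(\gamma)}\le CM^{-p-\eta}\|f\|,\qquad M\ge1.$$

Let $L=\max(2,|y|)$. The kernel of $T_L$ at $y$ is dominated by the normal law with mean $y/L$ and covariance $(1-L^{-2})I$. The density of this law with respect to $\gamma$ is at most $Ce^{|z|}$. If $M\ge L$, the Cauchy--Schwarz inequality gives
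$$M^p|T_Mg(y)|=M^p|T_LT_{M/L}g(y)|\le CL^{p+\eta}M^{-\eta}\|f\|\le CM^{-\eta}w(y)\|f\|.$$
If $2\le M<L$, then $|y|>M$, and ignoring the killing we get
$$M^p|T_Mg(y)|\le CM^p(|y|/M)^q\|f\|\le CM^{-\eta}w(y)\|f\|.\quad\Box$$

\medskip
For the walk, set $a_0=1$ and define for $0\le n\le m$ and $y\in K$,
$$T_{n,m}f(y)=\E\Big[f\Big(\frac{a_ny+S_{m-n}}{a_m}\Big);\ \tau_{a_ny}>m-n\Big].$$
By the Markov property, $T_{n,m}T_{m,N}=T_{n,N}$. Call $f\ge 0$ {\it increasing} if $f(y+z)\ge f(y)$ for $y\in K$, $z\in\Gamma$.

\begin{lem}\label{RW}
There is a constant $C_0$ with the following property. Let $M_1\ge2$, $\epsilon>0$ and a continuous $f_0$ with $\|f_0\|<\infty$ be given. Then for all large $n$, and all $m$ such that $M=\sqrt{m/n}\in[2,M_1]$,
\begin{align}
\|M^pT_{n,m}f-\nu(f)u\|&\le C_0M^{-\eta}\|f\|\quad\mbox{if $f=f_0$ or $f$ is increasing},\label{RWa}\\
\|M^pT_{n,m}u-u\|&\le\epsilon.\label{RWb}
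\end{align}
\end{lem}
{\bf Proof.} By compactness it is enough to consider sequences $n_j\to\infty$, $m_j/n_j\to M^2\ge4$ and $\|f_j\|\le1$, where the $f_j$ are all increasing or all equal to one continuous function. We first claim that if $y_j\in K$ and $y_j\to y\in\overline K$, then
\be
T_{n_j,m_j}f_j(y_j)-T_Mf_j(y)\to0. \label{CC}
\ee

By Skorokhod's representation we may assume that the paths $y_j+S_{[n_jt]}/a_{n_j}$ converge to $y+B_t$ locally uniformly, almost surely. By the exterior cone condition, $y+B_t$ almost surely either stays in $K$ on $[0,M^2-1]$ or enters the complement of $\overline K$ before time $M^2-1$. So the indicators of survival converge almost surely. The rescaled endpoints $Y_j$ converge to $Y=(y+B_{M^2-1})/M$, and $w(Y_j)$ is uniformly integrable. This proves (\ref{CC}) in the continuous case.

In the increasing case, extend $f_j$ by zero; by (\ref{MON}) it remains increasing. On the event $\{|Y_j-Y|\le\kappa t\}$ we have
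$$|f_j(Y_j)-f_j(Y)|\le f_j(Y+te)-f_j(Y-te).$$
If $\varphi$ is the density of $Y$, the right side has expectation at most
$$\int w(z)|\varphi(z-te)-\varphi(z+te)|\,dz,$$
which tends to $0$ with $t$. This proves (\ref{CC}).

Now $u$ and $w$ are continuous, and $T_Mf_j$ and $u$ vanish on $\partial K$. So (\ref{CC}) and Lemma \ref{BM} give both assertions on bounded sets. If $|y|\ge M$ and $j$ is large, then ignoring the killing,
$$M^pT_{n_j,m_j}w(y)+u(y)\le CM^p(|y|/M)^q\le CM^{-\eta}w(y),$$
with $C$ independent of $M$. This completes the proof of (\ref{RWa}). For (\ref{RWb}), note that $T_{n_j,m_j}u(y)+u(y)\le C(1+|y|)^p$, which is $o(w(y))$ as $|y|\to\infty$. $\Box$

\medskip\nin{\bf Proof of Theorem \ref{th1}.} Put
$$A_0=\max\{4\|u\|,1/\nu(K)\},\qquad\theta=\min\{1/4,\,1/(2A_0\nu(w))\},$$
and fix an integer $M_0\ge2$ with $C_0M_0^{-\eta}\le\theta$.

\medskip\nin(STEP 1) Given $n_0\ge0$ and $y\in K$, define measures on $K$ by $\mu_n(f)=T_{n_0,n}f(y)$, $n\ge n_0$. Let $U_n=\mu_n(u)$ and $W_n=\mu_n(w)$. By Lemma \ref{RW}, if $n$ is large and $M=\sqrt{m/n}\in[M_0,M_0^2]$, then
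\be
M^pW_m\le\nu(w)U_n+W_n/4,\qquad|M^pU_m-U_n|\le\epsilon_nW_n. \label{REC}
\ee
Here $\epsilon_n\to0$, and neither $\epsilon_n$ nor the meaning of ``large'' depends on $n_0$ or $y$.

Let $A\ge4\nu(w)$. Suppose that $0<W_n\le AU_n$ for some $n\ge n(A)$, where $n(A)$ is so large that (\ref{REC}) applies and $A\epsilon_n\le1/2$ from there on. Then $M^pU_m\ge U_n/2$ and $M^pW_m\le AU_n/2$. So $0<W_m\le AU_m$ for $M_0^2n\le m\le M_0^4n$, and by iteration for all $m\ge M_0^2n$. It follows that there are only two possibilities.

{\it The regular case:} $U_n>0$ for all $n$ and $\sup_nW_n/U_n<\infty$. By (\ref{RWb}), $U_m/U_n\sim(m/n)^{-p/2}$ whenever $n\to\infty$ and $m/n$ stays in a bounded subset of $[4,\infty)$. Thus $U_n$ is regularly varying with index $-p/2$. Apply (\ref{RWa}) with $n=[m/M^2]$, and let first $m\to\infty$ and then $M\to\infty$. We obtain
\be
\mu_m(f)/U_m\to\nu(f)\quad\mbox{for continuous $f$ with }\|f\|<\infty. \label{YAG}
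\ee
In particular $\mu_n(1)\sim\nu(K)U_n$.

{\it The degenerate case:} $W_n=0$ eventually, or $U_n/W_n\to0$. By (\ref{REC}), $M_0^pW_{M_0^2n}\le W_n/2$ for large $n$. Since $\mu_n(1)$ is non-increasing and at most $W_n$, it is $O(n^{-p/2-c})$ for some $c>0$.

The regular case does occur: take $y=e$, $A\ge w(e)/u(e)$ and $n_0\ge n(A)$. Here $\mu_n(1)=\PP\{\tau_{x_0}>n-n_0\}$ with $x_0=a_{n_0}e$. Hence
$$g(n):=\PP\{\tau_{x_0}>n\}=:n^{-p/2}\ell(n)$$
is regularly varying with index $-p/2$.

From now on $n_0=0$, and we write $\mu^x_n,U^x_n,W^x_n$ when the starting point is $x$. Thus $\mu_n^x(1)=\PP\{\tau_x>n\}$. The point $x_0$ is regular, because $g$ decays too slowly for the degenerate case. For degenerate $x$, (\ref{TAIL}) holds with $V(x)=0$.

\medskip\nin(STEP 2) The functions $h_{n,N}=T_{n,N}1$ are increasing. We claim that for all large $n$ and all $N\ge M_0^2n$,
\be
\|h_{n,N}\|\le A_0\,\nu(h_{n,N}). \label{BACK}
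\ee
The function $1$ satisfies this inequality. Suppose that an increasing $f$ satisfies it, and let $\tilde f=M^pT_{n,m}f$, where $n$ is large and $M=\sqrt{m/n}\in[M_0,M_0^2]$. By (\ref{RWa}),
$$\|\tilde f\|\le(\|u\|+\theta A_0)\nu(f)\le\tfrac12A_0\nu(f),\qquad
\nu(\tilde f)\ge(1-\theta A_0\nu(w))\nu(f)\ge\tfrac12\nu(f).$$
So $\tilde f$ satisfies it too. We can pass from $N$ down to $n$ through integers whose consecutive ratios lie in $[M_0^2,M_0^4]$, and (\ref{BACK}) follows.

Given $\epsilon>0$, choose an integer $M\ge2$ with $C_0A_0M^{-\eta}\le\epsilon$, and apply (\ref{RWa}) to $f=h_{M^2n,N}$. For $n\ge n_\epsilon$ and $N\ge M_0^2M^2n$ we get
\be
|h_{n,N}-c_{n,N}u|\le\epsilon\,c_{n,N}w,\qquad\mbox{where }c_{n,N}=M^{-p}\nu(h_{M^2n,N}). \label{SHAPE}
\ee

\medskip\nin(STEP 3) Let $x$ be regular. Integrating (\ref{SHAPE}) with respect to $\mu_n^x$ gives
$$\PP\{\tau_x>N\}=c_{n,N}U_n^x(1+O(\epsilon)),$$
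where the implied constant depends only on $x$. The same holds for $x_0$. So all limit points of $\PP\{\tau_x>N\}/g(N)$ lie within a factor $1+O(\epsilon)$ of $U^x_n/U^{x_0}_n$. As $\epsilon$ is arbitrary, this ratio has a finite positive limit $V(x)$. This proves (i).

Dividing (\ref{SHAPE}) by $g(N)=c_{n,N}U_n^{x_0}(1+O(\epsilon))$, we find that for small $\epsilon$, $n\ge n_\epsilon$ and all large $N$,
\be
\Big|U_n^{x_0}\,\frac{\PP\{\tau_{a_ny}>N-n\}}{g(N)}-u(y)\Big|\le C\epsilon\,w(y),\qquad y\in K. \label{UNI}
\ee
Let $N\to\infty$ and recall that $U_n^{x_0}\sim g(n)/\nu(K)$. This gives the limit relation in (ii).

With $n$ fixed, (\ref{UNI}) also shows that $\PP\{\tau_z>N\}\le Cg(N)w(z)$ for all $z\in K$ and all large $N$. We may therefore divide the identity
$$\PP\{\tau_x>N+1\}=\int_K\PP\{\tau_z>N\}\,\PP\{x+X\in dz\}$$
by $g(N)$ and use dominated convergence. This shows that $V$ is harmonic.

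\medskip\nin(STEP 4) Let $V(x)>0$ and $0<t<1$. Let $\Phi$ be a bounded continuous functional of the rescaled path on $[t,1]$. By the Markov property,
$$\E[\Phi;\tau_x>n]=\mu^x_{[nt]}(f_n)$$
with uniformly bounded functions $f_n$. The coupling used for (\ref{CC}) shows that $f_n(y_n)\to f(y)$ if $y_n\to y\in K$. Here $f(y)$ is the expectation of $\Phi$, on the event of survival up to time $1$, for a Brownian motion started from $\sqrt t\,y$ at time $t$.

By (\ref{YAG}), $\mu^x_{[nt]}(f_n)/U^x_{[nt]}\to\nu(f)$. Dividing by the same relation for $\Phi=1$ gives (iii) on $[t,1]$.

It remains to control small times. By Doob's inequality,
$$\E\Big[\max_{m\le k\le2m}|x+S_k|^q;\ \tau_x>m\Big]\le Ca_m^qW^x_m\le Ca_m^qg(m).$$
The right side is regularly varying with positive index $(q-p)/2$. Summing over $m=2^j\le nt$ and using Markov's inequality, we get for $\epsilon>0$,
$$\limsup_{n\to\infty}\PP\Big\{\max_{k\le nt}|x+S_k|>\epsilon a_n\,\Big|\,\tau_x>n\Big\}\le C\epsilon^{-q}t^{(q-p)/2}.$$
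Letting $t\to0$ gives tightness on $[0,1]$ and completes the proof. $\Box$

\section{Proof of Theorem \ref{th2}}
In this section $\E X=0$, $\E XX^T=I$, $a_n=\sqrt n$ and $\max(p,1)<q<2$. Put
$$\delta(y)=\min\{1,\dist(y,K^c)\}.$$
Our first lemma bounds the time spent near the boundary.

\begin{lem}\label{LAYER}
Let $y\in K$, $R\ge1$, $Y_k=y+S_k/R$ and $\tau=\tau_{Ry}$. For $1/R\le r\le1$,
\be
\E\sum_{0\le k<\min(\tau,3R^2)}w(Y_k)I\{\delta(Y_k)\le r\}\le CR^2r^2w(y). \label{LAY1}
\ee
Let $Z$ be a Brownian motion started at $y$ with covariance $\frac12I\le\Sigma\le\frac32I$, and let $\zeta$ be its exit time from $K$. For $0<r\le1$,
\be
\E\int_0^{\min(\zeta,1)}w(Z_t)I\{\delta(Z_t)\le r\}\,dt\le Cr^2w(y). \label{LAY2}
\ee
\end{lem}
{\bf Proof.} Let $t=rR\ge1$. If $\dist(z,K^c)\le t$ and $-S_k\in(t/\kappa)e+\Gamma$, then $z+S_k\notin K$ by (\ref{MON}). By the central limit theorem there are $k_1$ and $c>0$, independent of $t$, such that this condition on $S_k$ has probability at least $c$ for $k=\lceil k_1t^2\rceil$.

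Let $N$ be the number of visits of $Ry+S_i$ to $\{z:\dist(z,K^c)\le t\}$ before time $\tau$. The strong Markov property gives $\PP\{N>jk\}\le(1-c)^j$. So every $L^s$-norm of $N$ is $O(t^2)$. By Doob's inequality, the $L^{2/q}$-norm of $\max_{i\le3R^2}w(Y_i)$ is at most $Cw(y)$.

H\"older's inequality now gives (\ref{LAY1}) for $r<1$. For $r=1$ we bound the number of terms by $4R^2$ instead. The proof of (\ref{LAY2}) is the same, with Brownian scaling in place of the central limit theorem. $\Box$

\medskip
Next we let the harmonic function vary with the covariance.

\begin{lem}\label{FAM}
There are a neighbourhood $\nc$ of $I$ in the symmetric matrices and $\beta\in(0,1)$ with the following property. For $\Sigma\in\nc$ there is a continuous function $u_\Sigma\ge0$, homogeneous of degree $p(\Sigma)$ and zero outside $K$, such that $u_I=u$ and
\begin{gather}
\tr(\Sigma D^2u_\Sigma)=0\quad\mbox{in }K,\label{HARM}\\
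|D^ku_\Sigma|\le C\delta^{\beta-k}w\quad\mbox{in }K,\qquad0\le k\le3,\label{DER}\\
|p(\Sigma)-p(\Sigma')|+\|u_\Sigma-u_{\Sigma'}\|\le C|\Sigma-\Sigma'|,\qquad\Sigma,\Sigma'\in\nc.\label{LIP}
\end{gather}
\end{lem}
{\bf Proof.} Let $A=\Sigma^{-1/2}$. The map $y\mapsto Ay/|Ay|$ is a diffeomorphism of the sphere which takes $D$ to the cross-section of $AK$. Pulling back by it, we obtain a Dirichlet eigenvalue problem on the fixed domain $D$, for a metric which depends analytically on $\Sigma$.

Its first eigenvalue is simple. By perturbation theory (Kato (1976), Chapter VII), this eigenvalue and the positive eigenfunction $\phi_\Sigma\in L^2(D)$, normalized to have the same norm as $u|_D$, depend smoothly on $\Sigma$. Put
$$u_\Sigma(y)=|Ay|^{p(\Sigma)}\phi_\Sigma(y/|y|),\qquad y\in K.$$
Then (\ref{HARM}) holds, and $u_\Sigma$ tends to $0$ at $\partial K$ by the exterior cone condition.

Choose $\nc$ so small that on it $\frac12I\le\Sigma\le\frac32I$, $p/2\le p(\Sigma)\le(p+q)/2$, and
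\be
|p(\Sigma)-p(\Sigma')|+\int|u_\Sigma-u_{\Sigma'}|\,e^{-|z|^2/8}dz\le C|\Sigma-\Sigma'|. \label{WEAK}
\ee

The function $u_\Sigma\circ A^{-1}$ is subharmonic on $\R^d$. So the $u_\Sigma$ are uniformly bounded on bounded sets. For $z\in\partial K$, $u_\Sigma$ vanishes on $z-\Gamma$, and the mean value inequality yields
$$\sup_{|y-z|\le r}u_\Sigma(y)\le(1-c)\sup_{|y-z|\le Cr}u_\Sigma(y),\qquad r>0.$$
Iterating, we get $u_\Sigma(y)\le C\dist(y,K^c)^\beta$ for $|y|\le1$, with some $\beta\in(0,p/2)$. Homogeneity gives (\ref{DER}) for $k=0$. The interior estimates for derivatives of harmonic functions, on balls of radius $\delta(y)/2$, give it for $k\le3$.

Now let $y\in D$, and let $Z,\zeta$ be as in Lemma \ref{LAYER}, with covariance $\Sigma$. It\^o's formula and (\ref{HARM}) give
\begin{align*}
u_\Sigma(y)-u_{\Sigma'}(y)={}&\E[(u_\Sigma-u_{\Sigma'})(Z_1);\ \zeta>1]\\
&+\frac12\,\E\int_0^{\min(\zeta,1)}\tr\big((\Sigma-\Sigma')D^2u_{\Sigma'}(Z_t)\big)\,dt.
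\end{align*}
The first term is $O(|\Sigma-\Sigma'|)$ by (\ref{WEAK}), since the density of $Z_1$ is at most $Ce^{-|z|^2/8}$. In the second term, split according to $2^{-j-1}<\delta(Z_t)\le2^{-j}$. By (\ref{DER}) and (\ref{LAY2}), it is at most
$$C|\Sigma-\Sigma'|\sum_{j\ge0}2^{j(2-\beta)}4^{-j}\le C|\Sigma-\Sigma'|$$
in absolute value. This bound also justifies the use of It\^o's formula up to time $\zeta$.

Thus $|u_\Sigma-u_{\Sigma'}|\le C|\Sigma-\Sigma'|$ on the unit sphere. Since
$$|r^{p(\Sigma)}-r^{p(\Sigma')}|\le C|\Sigma-\Sigma'|(1+r)^q,\qquad r>0,$$
homogeneity gives (\ref{LIP}). $\Box$

\medskip
The next lemma is the central estimate, and the place where the truncated covariance is needed. Set
$$\epsilon(R)=R^{-\beta}+R^2\,\E\min\{|X/R|^{2+\beta/2},\,|X/R|^q\}.$$
For $t>0$ we have $\sum_k\min\{(t2^{-k})^{\beta/2},(t2^{-k})^{q-2}\}\le C$, because $q<2$. Hence
\be
\sum_{k=1}^\infty\epsilon(2^k)\le C(1+\E|X|^2)<\infty. \label{SUM}
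\ee

\begin{lem}\label{BLOCK}
Let $R=2^k$ be so large that $\Sigma:=\Sigma_{R^2}\in\nc$, and let $v=u_\Sigma$. Then for $y\in K$ and $n=3R^2$,
$$\big|\E[v(y+S_n/R);\ \tau_{Ry}>n]-v(y)\big|\le C\epsilon(R)w(y).$$
\end{lem}
{\bf Proof.} Let $\xi=X/R$ and $F(x)=\E v(x+\xi)-v(x)$ for $x\in K$. Since $v$ vanishes outside $K$, the difference to be estimated equals
\be
\sum_{i=0}^{n-1}\E[F(Y_i);\ \tau>i] \label{TEL}
\ee
in the notation of Lemma \ref{LAYER}. Put
$$Q(x,z)=v(x+z)-v(x)-\nabla v(x)\cdot z-\tfrac12z^TD^2v(x)z\,I\{|z|\le1\}.$$
We have $\E\xi=0$ and $\E\xi\xi^TI\{|\xi|\le1\}=R^{-2}\Sigma$. So (\ref{HARM}) shows that $F(x)=\E Q(x,\xi)$.

Write $\delta=\delta(x)$. From (\ref{DER}) and $w(x+z)\le w(x)w(z)$ we obtain
$$|Q(x,z)|\le Cw(x)\cdot\begin{cases}\delta^{\beta-3}|z|^3&\mbox{if }|z|\le\delta/2,\\
\delta^{\beta-2}|z|^2&\mbox{if }\delta/2<|z|\le1,\\
\delta^{-1}|z|^q&\mbox{if }|z|>1.\end{cases}$$
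The first line is Taylor's formula. In the other two we estimate each term of $Q$ separately, using $\delta(x+z)\le3|z|$ in the second. All three bounds are at most $Cw(x)\delta^{\beta/2-2}\min\{|z|^{2+\beta/2},|z|^q\}$. Therefore
\be
|F(x)|\le Cw(x)\,\delta(x)^{\beta/2-2}R^{-2}\epsilon(R). \label{F1}
\ee

If $\delta(x)\le1/R$, we use instead
\be
|F(x)|\le v(x)+\E v(x+\xi)\le Cw(x)\,\E\big[(R^{-1}+|\xi|)^\beta+|\xi|^2\big]\le Cw(x)R^{-\beta}. \label{F2}
\ee

Split (\ref{TEL}) according to $2^{-j-1}<\delta(Y_i)\le2^{-j}$, $0\le j<k$, or $\delta(Y_i)\le1/R$. By (\ref{LAY1}), (\ref{F1}) and (\ref{F2}), its absolute value is at most
$$Cw(y)\Big(\epsilon(R)\sum_{j\ge0}2^{j(2-\beta/2)}4^{-j}+R^{-\beta}\Big)\le C\epsilon(R)w(y).\quad\Box$$

\medskip\nin{\bf Proof of Theorem \ref{th2}.} Let $\mu_n,U_n,W_n$ refer to the regular point $x_0$ of Section 3. For large $k$ put
$$v_k=u_{\Sigma_{4^k}},\qquad m_k=\mu_{4^k}(v_k),\qquad\Delta_k=\E|X|^2I\{2^k<|X|\le2^{k+1}\}.$$
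By (\ref{LIP}), $\|v_k-u\|\to0$. Since $W_n=O(U_n)$ and $U_n$ is regularly varying, it follows that
\be
m_k\sim U_{4^k}\sim g(4^k)/\nu(K),\qquad W_{4^k}+W_{4^{k+1}}=O(m_k). \label{COMP}
\ee
Lemma \ref{BLOCK} and the homogeneity of $v_k$ give
$$\big\|T_{4^k,4^{k+1}}v_k-2^{-p_{4^k}}v_k\big\|\le C\epsilon(2^k).$$
By (\ref{LIP}) we also have $\|v_{k+1}-v_k\|\le C\Delta_k$. Integrating these two inequalities with respect to $\mu_{4^k}$ and $\mu_{4^{k+1}}$, respectively, and using (\ref{COMP}), we arrive at
$$m_{k+1}=2^{-p_{4^k}}m_k\big(1+O(\epsilon(2^k)+\Delta_k)\big).$$
On the other hand, (\ref{LIP}) shows that
$$\sum_{4^k<i\le4^{k+1}}\frac{p_i}{2i}=p_{4^k}\log2+O(\Delta_k+4^{-k}).$$

All the error terms are summable, by (\ref{SUM}) and because $\sum_k\Delta_k\le\E|X|^2$. As $m_k>0$, we conclude that
$$g(n)\exp\Big(\sum_{i=1}^n\frac{p_i}{2i}\Big)$$
has a finite positive limit along $n=4^k$. This sequence is slowly varying, since $p_i\to p$. By the uniform convergence theorem for slowly varying sequences, it has the same limit along all $n$. Absorbing the limit into $V$ gives (\ref{MAIN}). $\Box$

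\medskip\nin{\bf Proof of Corollary \ref{cor1}.} The criterion is immediate from (\ref{MAIN}). By (\ref{LIP}), $|p_n-p|\le C\,\E|X|^2I\{|X|>\sqrt n\}$, so (\ref{LOG}) makes the series absolutely convergent.

If the coordinates are i.i.d., truncate in the maximum norm, as Remark \ref{norm} allows. The diagonal entries of $\Sigma_n$ are then equal. The other entries are $O(1/n)$, since each truncated coordinate has mean $O(n^{-1/2})$. As $p(cI)=p$ for $c>0$, we get $p_n-p=O(1/n)$. $\Box$

\section{Proof of Theorem \ref{th3}}
We construct a spherically symmetric $X$ with $\E|X|^2=1$ and take $x=e$. Multiplying both by $\sqrt d$ then gives the theorem. Let $2=r_1<r_2<\cdots$ be chosen below, and let
$$\PP\{|X|=r_j\}=\alpha_j:=2^{-j}r_j^{-2},\qquad\PP\{X=0\}=1-\sum_j\alpha_j\ge\tfrac34.$$

For $j\ge2$ let $\tau^{(j)}$ be the exit time of the walk started at $e$ with steps $X_iI\{|X_i|<r_j\}$. Its law depends only on $r_1,\ldots,r_{j-1}$. These steps are bounded, have scalar covariance, and lie within distance $\kappa$ of $2e$ with positive probability. By Theorem \ref{th1} and Remark \ref{pos}, $\PP\{\tau^{(j)}>n\}$ is regularly varying with index $-p/2\le-1$. Karamata's theorem gives
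$$n\,\PP\{\tau^{(j)}>n\}=o\Big(\sum_{k=0}^{n-1}\PP\{\tau^{(j)}>k\}\Big).$$
So we can choose $n_j>r_{j-1}^2$, and then $r_j=j\sqrt{n_j}$, such that
$$\PP\{\tau^{(j)}>n_j\}\le\frac{2^{-j}}{j^2n_j}\,A_j=\alpha_jA_j,\qquad\mbox{where }A_j=\sum_{k=0}^{n_j-1}\PP\{\tau^{(j)}>k\}.$$

Call a step {\it long} if its length is at least $r_j$. This has probability at most $2\alpha_j$. Decomposing according to the first long step, we get
\be
\PP\{\tau_e>n_j\}\le\PP\{\tau^{(j)}>n_j\}+2\alpha_jA_j\le3\alpha_jA_j. \label{UP}
\ee

For $0\le k<n_j$ let $E_k$ be the intersection of the following three independent events:
\begin{enumerate}
\item[(a)] $\tau^{(j)}>k$, and none of the first $k$ steps is long;
\item[(b)] $|X_{k+1}|=r_j$ and $|X_{k+1}-r_je|\le\kappa r_j/3$;
\item[(c)] $|S_{k+1+i}-S_{k+1}|\le\kappa r_j/3$ for all $i\le jn_j$.
\end{enumerate}
Given the truncated steps, each step is long with probability at most $3\alpha_j$, and $3\alpha_jn_j\le1/2$. So (a) has probability at least $\PP\{\tau^{(j)}>k\}/2$. The probability of (b) is $c\alpha_j$. By Kolmogorov's inequality, that of (c) is at least $1-9/(\kappa^2j)$.

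The events $E_k$ are disjoint. On $E_k$, condition (\ref{K}) shows that the walk is at distance at least $\kappa r_j/3$ from $K^c$, and so from the origin, at all times from $k+1$ to $k+1+jn_j$. Together with (\ref{UP}) this gives, for large $j$,
$$\PP\big\{\tau_e>jn_j,\ |e+S_{n_j}|\ge\kappa j\sqrt{n_j}/3\big\}\ge c\,\alpha_jA_j\ge\frac c3\,\PP\{\tau_e>n_j\}.$$
This rules out both tightness of the conditional laws and regular variation with a negative index. $\Box$

\begin{center}
{\bf REFERENCES}
\end{center}
\begin{description}
\item {\sc de Acosta, A.} and {\sc Gin\'e, E.} (1979). Convergence of moments and related functionals in the general central limit theorem in Banach spaces. {\em Z. Wahrsch. Verw. Gebiete} {\bf 48}~~213--231.

\item {\sc Ba\~nuelos, R.} and {\sc Smits, R. G.} (1997). Brownian motion in cones. {\em Probab. Theory Related Fields} {\bf 108}~~299--319.

\item {\sc Bolthausen, E.} (1976). On a functional central limit theorem for random walks conditioned to stay positive. {\em Ann. Probab.} {\bf 4}~~480--485.

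\item {\sc DeBlassie, R. D.} (1987). Exit times from cones in $\R^n$ of Brownian motion. {\em Probab. Theory Related Fields} {\bf 74}~~1--29.

\item {\sc Denisov, D.} and {\sc Wachtel, V.} (2015). Random walks in cones. {\em Ann. Probab.} {\bf 43}~~992--1044.

\item {\sc Denisov, D.} and {\sc Wachtel, V.} (2024). Random walks in cones revisited. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 60}~~126--166.

\item {\sc Doney, R. A.} (1985). Conditional limit theorems for asymptotically stable random walks. {\em Z. Wahrsch. Verw. Gebiete} {\bf 70}~~351--360.

\item {\sc Duraj, J.} and {\sc Wachtel, V.} (2020). Invariance principles for random walks in cones. {\em Stochastic Process. Appl.} {\bf 130}~~3920--3942.

\item {\sc Einmahl, U.} (2007). A generalization of Strassen's functional LIL. {\em J. Theoret. Probab.} {\bf 20}~~901--915.

\item {\sc Garbit, R.} (2009). Brownian motion conditioned to stay in a cone. {\em J. Math. Kyoto Univ.} {\bf 49}~~573--592.

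\item {\sc Garbit, R.} (2011). A central limit theorem for two-dimensional random walks in a cone. {\em Bull. Soc. Math. France} {\bf 139}~~271--286.

\item {\sc Greenwood, P.} and {\sc Perkins, E.} (1983). A conditioned limit theorem for random walk and Brownian local time on square root boundaries. {\em Ann. Probab.} {\bf 11}~~227--261.

\item {\sc Kato, T.} (1976). {\em Perturbation Theory for Linear Operators}, 2nd ed. Springer, Berlin.

\item {\sc Levinson, N.} (1948). The asymptotic nature of solutions of linear systems of differential equations. {\em Duke Math. J.} {\bf 15}~~111--126.

\item {\sc Rogozin, B. A.} (1971). The distribution of the first ladder moment and height and fluctuation of a random walk. {\em Theory Probab. Appl.} {\bf 16}~~575--595.

\item {\sc Skorokhod, A. V.} (1957). Limit theorems for stochastic processes with independent increments. {\em Theory Probab. Appl.} {\bf 2}~~138--171.

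\item {\sc Spitzer, F.} (1960). A Tauberian theorem and its probability interpretation. {\em Trans. Amer. Math. Soc.} {\bf 94}~~150--169.

\item {\sc Varopoulos, N. Th.} (1999). Potential theory in conical domains. {\em Math. Proc. Cambridge Philos. Soc.} {\bf 125}~~335--384.
\end{description}
\end{document}
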